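\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{The Kolmogorov--Riesz Theorem Characterizes $L$-Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a quasi-Banach function lattice and let $0<p<\infty$. We prove that
the Kolmogorov--Riesz criterion holds in all translation-invariant, order
continuous function lattices on $\R^d$ that embed in $L^p(E)$ if and only if $E$
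is $L$-convex in the sense of Kalton. The same condition is equivalent to
Jackson's inequality in these lattices, and even to the presence of a nonzero
continuous function in each of them. Together with a version for $F$-lattices,
this identifies the exact convexity hypothesis for two conjectures of Brudnyi.
The method also yields a translation-invariant Maharam submeasure on the circle
that is singular to Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}

By the Kolmogorov--Riesz theorem, a bounded subset of $L^p(\R^d)$ is precompact
exactly when it is equicontinuous under translations and has uniformly small
tails; see \cite{HHM}. We ask how much convexity this theorem requires.

A general setting for the question is Brudnyi's class $\cL$ \cite{Brudnyi}. An
$F$-lattice $(X,\varrho)$ of measurable functions on $\R^d$ belongs to $\cL$ if
the translations $\tau_hf:=f(\cdot+h)$ are isometries of $X$ and $\varrho$ is
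\emph{absolutely continuous}: $\varrho(f\one_{S_n})\to0$ whenever $f\in X$ and
$\one_{S_n}\to0$ a.e. A set $\Sigma\subseteq X$ is \emph{equicontinuous},
respectively \emph{vanishes at infinity}, if
\[
 \lim_{h\to0}\sup_{f\in\Sigma}\varrho(\tau_hf-f)=0,
 \qquad\text{respectively}\qquad
 \lim_{R\to\infty}\sup_{f\in\Sigma}\varrho(f\one_{\{|x|\ge R\}})=0 .
\]
Brudnyi conjectured that a bounded set with these two properties is precompact
\cite[Conjecture~2.5]{Brudnyi}, and that for quasi-Banach lattices the two
properties alone characterize precompactness \cite[Conjecture~2.11]{Brudnyi}.

He confirmed the criterion for several families, including Orlicz classes.
Caetano, Gogatishvili and Opic \cite[Theorem~4.9]{CGO} and Guo and Zhao
\cite[Theorem~3.6]{GZ} proved its sufficiency for quasi-Banach function spaces
with the Fatou property, some power of which is a Banach function space. The same
convexity assumption is made in \cite{KL}. Recently, Huang and Xu \cite{HX}
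disproved both conjectures with a specially designed $1/2$-Banach lattice, which
lacks the Fatou property. These results leave open where the dividing line lies.

We show that it is Kalton's $L$-convexity \cite{Kalton}. Call $g_1,\dots,g_s$ an
\emph{$\eps$-cover} of a positive element $u$ of a vector lattice if
\[
 0\le g_i\le u\quad(1\le i\le s),\qquad \frac1s\sum_{i=1}^sg_i\ge(1-\eps)u .
\]
A quasi-Banach lattice is \emph{$L$-convex} if there is $\eps\in(0,1)$ such that
$\max_i\|g_i\|\ge\eps\|u\|$ for every $\eps$-cover $(g_i)$ of every $u\ge0$.
For a quasi-Banach lattice $E$, let $\cL_p(E)$ be the family of all nonzero
quasi-Banach lattices $X\in\cL$ that are lattice isomorphic to a closed sublattice
of the Bochner space $L^p(E):=L^p((0,\infty);E)$.

\begin{theorem}\label{thm:main}
Let $E$ be a quasi-Banach function lattice over a $\sigma$-finite measure space,
let $0<p<\infty$, and let $d\ge1$. The following are equivalent.
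\begin{enumerate}
\item $E$ is $L$-convex.
\item In every $X\in\cL_p(E)$, the precompact sets are exactly the equicontinuous
sets that vanish at infinity.
\item Every $X\in\cL_p(E)$ satisfies Jackson's inequality: there is $C$ such that
for all $f\in X$ and $\delta>0$ some $g\in X$, constant on each cube
$\delta(j+[0,1)^d)$, $j\in\Z^d$, satisfies
\[
 \|f-g\|_X\le C\sup_{|h|\le\delta}\|\tau_hf-f\|_X .
\]
\item Every $X\in\cL_p(E)$ contains a nonzero continuous function.
\end{enumerate}
The equivalence remains true if \textup{(2)--(4)} are required only for spaces $X$
with the Fatou property.
\end{theorem}

Consequently, any hypothesis that passes to sublattices of Bochner spaces and
makes Conjecture~2.11 true must imply $L$-convexity. By
\cite[Theorem~2.2]{Kalton}, $L$-convexity is equivalent to lattice $r$-convexity
for some $r>0$, which up to renorming is the convexity assumption of
\cite{CGO,GZ}. Thus (1)$\Rightarrow$(2) is essentially known, and the main content
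of the theorem lies in the converse implications. They show that \emph{every}
lattice that is not $L$-convex generates a translation-invariant counterexample,
although no symmetry of $E$ is assumed.

For Conjecture~2.5 we need a nonhomogeneous form of Kalton's condition. Call an
$F$-lattice $(E,\varrho)$ \emph{boundedly $L$-convex} if for every bounded set
$\cU\subseteq E_+$ and every $c>0$ there is $\eps\in(0,1)$ such that
$\varrho(u)\le c$ whenever $u\in\cU$ has an $\eps$-cover $(g_i)$ with
$\max_i\varrho(g_i)\le\eps$.

\begin{theorem}\label{thm:F}
Let $1\le q<\infty$ and $d\ge1$.
\begin{enumerate}
\item If $X\in\cL$ is boundedly $L$-convex, then its precompact subsets are exactly
the bounded equicontinuous sets that vanish at infinity.
\item If an $F$-lattice $(E,\varrho)$ is not boundedly $L$-convex, then there are
nonzero $X,X'\in\cL$ with the Fatou property, both lattice isometric to sublattices
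of $L^q(E,\varrho)$, such that:
\begin{enumerate}
\item $X$ contains all bounded compactly supported functions, and it contains a
bounded equicontinuous sequence, supported in one cube, with no convergent
subsequence;
\item $X'$ contains no nonzero continuous function.
\end{enumerate}
\end{enumerate}
\end{theorem}

Huang and Xu first choose a random subset of a cyclic group and then build a
submeasure to fit it. Here the submeasure is imposed by $E$, and the group and the
set have to be found. We obtain them by removing from a cyclic group random
translates of a high-dimensional lattice simplex. Our weighted gluing of
successive scales is adapted from \cite{HX}.

Combined with Talagrand's solution of Maharam's problem \cite{Talagrand}, the same
construction shows that the uniqueness of Haar measure on $\T:=\R/\Z$ does not
extend to continuous submeasures, even up to null sets.

\begin{theorem}\label{thm:maharam}
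There exist a translation-invariant Maharam submeasure $\Phi$ on the Borel subsets
of $\T$ and a Borel set $Z$ of Lebesgue measure zero such that $\Phi(\T)=1$ and
$\Phi(\T\setminus Z)=0$.
\end{theorem}

It is known that Fubini's theorem fails for Maharam submeasures without a control
measure \cite{Christensen,FZ}. The point of Theorem~\ref{thm:maharam} is that the
failure can be realized by the translates of a single subset of the circle.

\section{Preliminaries}

Scalars are real; the complex case follows by separating real and imaginary parts.
We write $|x|$ for the maximum norm on $\R^d$, and $|S|$ for Lebesgue measure or
cardinality.

An \emph{$F$-lattice} over a $\sigma$-finite measure space $\Omega$ is an order
ideal $E\subseteq L^0(\Omega)$ with a complete $F$-norm $\varrho$ such that
$|f|\le|g|$ implies $\varrho(f)\le\varrho(g)$. A set $\cU\subseteq E$ is
\emph{bounded} if $\sup_{u\in\cU}\varrho(\lambda u)\to0$ as $\lambda\to0$. By
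subadditivity this supremum is then finite for every $\lambda$. The lattice has
the \emph{Fatou property} if $0\le f_n\uparrow f\in L^0(\Omega)$ and
$\sup_n\varrho(f_n)<\infty$ imply $f\in E$ and $\varrho(f_n)\uparrow\varrho(f)$.
For $q\ge1$, the space $L^q(E,\varrho)$ consists of the strongly measurable
$F\colon(0,\infty)\to E$ with finite $F$-norm
$(\int\varrho(F(a))^q\dd a)^{1/q}$, ordered pointwise. We may replace
$(0,\infty)$ by the isomorphic measure space $\mathbb N\times\R^d$.

By the Aoki--Rolewicz theorem, for all small $r>0$ a quasi-Banach lattice has an
equivalent lattice quasi-norm for which $\varrho:=\|\cdot\|^r$ is an $F$-norm. We
then call it an \emph{$r$-Banach lattice}. The renorming preserves translation
invariance and $L$-convexity. For $r\le p$ we have $L^p(E)=L^{p/r}(E,\varrho)$.

An $r$-Banach lattice is $L$-convex if and only if it is boundedly $L$-convex.
Indeed, if it is $L$-convex with constant $\eps_0$, we may take
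$\eps=\min\{\eps_0,c\eps_0^r\}$. For the converse, take $c=1/2$ and let $\cU$ be
the positive part of the unit sphere.

The following facts are standard; compare \cite[Section~1]{Brudnyi}.

\begin{lemma}\label{lem:basic}
Let $(X,\varrho)\in\cL$ be nonzero.
\begin{enumerate}
\item Convergence in $X$ implies convergence in measure on bounded sets.
\item There is $v\in X$ with $v>0$ a.e.
\item For each $f\in X$, $\varrho(f\one_S)\to0$ as $|S|\to0$.
\item If $(f_n)\subseteq X$ vanishes at infinity, converges a.e.\ to a finite
function $f$, and satisfies $\sup_n\varrho(f_n\one_S)\to0$ as $|S|\to0$, then
$f_n\to f$ in $X$.
\item For each $f\in X$, the map $h\mapsto\tau_hf$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is \cite[Proposition~1.2(a)]{Brudnyi}. For (2), take
$v=\sum_jc_j\tau_{h_j}|f|$, where $0\ne f\in X$, $(h_j)$ is dense in $\R^d$,
$c_j>0$ and $\varrho(c_jf)\le2^{-j}$. Assertion (3) follows from absolute
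continuity and the Borel--Cantelli lemma.

For (4), fix $\eps>0$. By Egorov's theorem there is a set $D$ on which $f_n/v$
converges uniformly and for which $\sup_n\varrho(f_n\one_{D^c})\le\eps$. Then
$\limsup_{n,l}\varrho(f_n-f_l)\le2\eps$. So $(f_n)$ converges in $X$, and its limit
is $f$ by (1). Finally, if $h_n\to0$, a subsequence of $(\tau_{h_n}f)$ tends to $f$
a.e. By (3) and translation invariance, (4) applies to it. This proves (5).
\end{proof}

The next lemma passes from continuous families to finite covers.

\begin{lemma}\label{lem:sample}
Let $(X,\varrho)\in\cL$, $u\in X_+$, and let $(T,\mathbb P)$ be a probability
space. Suppose that $g_t(x)\ge0$ is jointly measurable, that $g_t\in X$ and
$\varrho(g_t)\le b$ for all $t\in T$, and that
\[
 \mathbb P\{t:g_t(x)\ge u(x)\}>1-\eps\qquad\text{for a.e. }x .
\]
Then there are sets $S_n$ such that $u\one_{S_n}\to u$ in $X$ and each
$u\one_{S_n}$ has an $\eps$-cover whose members have $F$-norm at most $b$.
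\end{lemma}

\begin{proof}
For a sequence $(t_i)$ in $T$, let $S_n$ be the set of $x$ such that
$g_{t_i}(x)\ge u(x)$ for at least $(1-\eps)n$ indices $i\le n$. By the strong law
of large numbers and Fubini's theorem, we can choose $(t_i)$ so that
$\one_{S_n}\to1$ a.e. The functions $u\one_{S_n\cap\{g_{t_i}\ge u\}}$, $i\le n$,
form the required cover.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:F}}

\subsection{Sparse sets and random simplices}

The key step is combinatorial. Covering by random translates is a classical device
\cite{Rogers}, and lattice simplices are known to have far more differences than
sums \cite{HRY}. We use a related asymmetry: a suitable simplex grows very little
when positive vectors of a fixed size are added to it, although almost all of its
points lie on a coordinate facet.

\begin{lemma}\label{lem:sparse}
For every $\delta\in(0,1)$ there are integers $k,m\ge2$ with the following
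property. Let $s\ge1$ be an integer, $N:=ms$, and
$\mathcal F:=\{\omega\subseteq\{1,\dots,N\}:|\omega|\le s\}$. Then there are a
finite cyclic group $\G$, elements $b_\omega\in\G$ $(\omega\in\mathcal F)$, and a
set $A\subseteq\G$ with $|A|\le\delta|\G|$, such that for all but at most
$\delta|\G|$ elements $a\in\G$ there is $I\subseteq\{1,\dots,N\}$ with
\begin{equation}\label{eq:sparse}
 |I|\le k\qquad\text{and}\qquad
 a+b_\omega\in A\quad\text{whenever } I\subseteq\omega\in\mathcal F .
\end{equation}
\end{lemma}

It is essential that $k$ and $m$ do not depend on $s$.

\begin{proof}
Put $\lambda:=\log(1/\delta)$ and choose $k,m\ge2$ such that
\begin{equation}\label{eq:km}
 \frac{e(\lambda+1)}k\le\frac\delta2,\qquad
 (\lambda+1)e^{-(m-1)/2}\le\frac\delta2 .
\end{equation}
Let $M:=sN$. For an integer $n\ge0$, the simplex
\[
 \Delta_n:=\{z\in\Z^N:z_i\ge0\text{ for all }i,\ z_1+\dots+z_N\le n\}
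\]
has $\binom{n+N}N$ points. Therefore
\begin{align}
 \frac{|\Delta_{M+s}|}{|\Delta_M|}
 &=\prod_{i=1}^N\Bigl(1+\frac s{M+i}\Bigr)\le\Bigl(1+\frac1N\Bigr)^N\le e,
 \label{eq:outer}\\
 \frac{|\Delta_{M+s-N}|}{|\Delta_M|}
 &=\prod_{i=1}^N\Bigl(1-\frac{N-s}{M+i}\Bigr)
 \le\exp\Bigl(-\frac{N-s}{s+1}\Bigr)\le e^{-(m-1)/2}.\label{eq:inner}
\end{align}

Choose distinct primes $p_1,\dots,p_N>M$. The group $\G:=\prod_i\Z/p_i\Z$ is
cyclic, and the quotient map $\pi\colon\Z^N\to\G$ is injective on $\Delta_M$. Put
\[
 b_\omega:=-\pi(\one_\omega),\qquad \alpha:=|\Delta_M|/|\G|\le1,\qquad
 J:=\lceil\lambda/\alpha\rceil .
\]
Then $J|\Delta_M|\le(\lambda+1)|\G|$. For $y_1,\dots,y_J\in\G$, set
\[
 A:=\G\setminus\bigcup_{j=1}^J\bigl(y_j+\pi(\Delta_M)\bigr).
\]
If the $y_j$ are independent and uniformly distributed, the expectation of
$|A|/|\G|$ is $(1-\alpha)^J\le e^{-\lambda}=\delta$. Fix a choice for which
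$|A|\le\delta|\G|$.

For $a\in\G$, let
\[
 R(a):=\{(j,z):1\le j\le J,\ z\in\Delta_{M+s},\ a=y_j+\pi(z)\}.
\]
By \eqref{eq:outer}, $\sum_a|R(a)|=J|\Delta_{M+s}|\le e(\lambda+1)|\G|$. Hence, by
\eqref{eq:km}, at most $\delta|\G|/2$ elements $a$ satisfy $|R(a)|>k$. The points
of $\Delta_{M+s}$ with no zero coordinate form a translate of $\Delta_{M+s-N}$. By
\eqref{eq:inner} and \eqref{eq:km}, such a point occurs in $R(a)$ for at most
$J|\Delta_{M+s-N}|\le\delta|\G|/2$ elements $a$.

Let $a$ lie outside these two exceptional sets. For each $(j,z)\in R(a)$ choose an
index $i$ with $z_i=0$, and let $I$ be the set of chosen indices. Then $|I|\le k$.
Suppose that $I\subseteq\omega\in\mathcal F$ and $a+b_\omega\notin A$. Then
$a=y_j+\pi(x+\one_\omega)$ for some $j$ and some $x\in\Delta_M$. Thus
$(j,x+\one_\omega)\in R(a)$, and $x+\one_\omega$ is strictly positive on $I$. This
contradicts the choice of $I$ and proves \eqref{eq:sparse}.
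\end{proof}

We shall use the lemma in the following form.

\begin{proposition}\label{prop:periodic}
Let $\delta,k,m$ be as in Lemma~\ref{lem:sparse}. Let $B_1,\dots,B_s$ be subsets
of a set $\Omega$ such that each point of $\Omega$ lies outside at most $s/m$ of
them. Then there are an integer $P\ge1$, a $1$-periodic set $A\subseteq\R$ that is
a union of intervals $[j/P,(j+1)/P)$, and a function
$t\colon\Omega\to P^{-1}\Z\cap[0,1)$, measurable with respect to the algebra
generated by the $B_i$, such that:
\begin{enumerate}
\item $|A\cap[0,1)|\le\delta$;
\item for all $a\in[0,1)$ outside a set of measure at most $\delta$, the set
$\{\xi:a+t(\xi)\notin A\}$ is covered by at most $k$ of the sets $B_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Repeat each set $m$ times to obtain a list $B_1,\dots,B_N$ with $N=ms$. Then
$\omega(\xi):=\{i:\xi\notin B_i\}$ belongs to $\mathcal F$. Identify the group of
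Lemma~\ref{lem:sparse} with $\Z/P\Z$, and denote its sparse subset by $A_0$. Using
representatives in $\{0,\dots,P-1\}$, put
\[
 t(\xi):=b_{\omega(\xi)}/P,\qquad A:=\{x\in\R:\lfloor Px\rfloor\bmod P\in A_0\}.
\]
Suppose that $\lfloor Pa\rfloor$ admits a set $I$ as in \eqref{eq:sparse}. If
$a+t(\xi)\notin A$, then $I\not\subseteq\omega(\xi)$, that is,
$\xi\in\bigcup_{i\in I}B_i$.
\end{proof}

\subsection{Construction of the function lattices $X$ and $X'$}

In this subsection $1\le q<\infty$, and $(E,\varrho)$ is an $F$-lattice over
$\Omega$ that is not boundedly $L$-convex. Fix a bounded set $\cU\subseteq E_+$
and $c>0$ for which the defining condition fails, and put
\[
 \beta(\lambda):=\sup_{u\in\cU}\varrho(\lambda u),\qquad\lambda\ge0 .
\]
Then $\beta$ is finite and nondecreasing, and $\beta(\lambda)\to0$ as
$\lambda\to0$.

\begin{lemma}\label{lem:block}
For every $\gamma\in(0,1)$ there are $u\in\cU$ with $\varrho(u)>c$, a measurable
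function $t\colon\Omega\to[0,1)$ with finitely many values, and a $1$-periodic
Borel set $A\subseteq\R$ such that
\[
 |A\cap[0,1)|\le\gamma,\qquad
 \Bigl(\int_0^1\varrho\bigl(u\one_{\{\xi:\,a+t(\xi)\notin A\}}\bigr)^q\dd a
 \Bigr)^{1/q}\le\gamma .
\]
\end{lemma}

\begin{proof}
Choose $0<\delta\le\gamma$ with $\beta(1)\delta^{1/q}\le\gamma/2$, take the
corresponding $k,m$, and put $\eps:=\min\{1/(2m),\gamma/(4k)\}$. There are
$u\in\cU$ with $\varrho(u)>c$ and an $\eps$-cover $g_1,\dots,g_s$ of $u$ with
$\varrho(g_i)\le\eps$. We choose representatives for which the cover inequalities
hold everywhere.

Let $B_i:=\{2g_i\ge u\}$, so that $\varrho(u\one_{B_i})\le2\eps$. If $\xi$ lies
outside $l\ge1$ of these sets, then $u(\xi)>0$ and
\[
 \frac l2\,u(\xi)\le\sum_{i=1}^s\bigl(u(\xi)-g_i(\xi)\bigr)\le\eps s\,u(\xi).
\]
Thus $l\le s/m$, and Proposition~\ref{prop:periodic} provides $t$ and $A$. The
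$F$-norm under the integral is at most $2k\eps\le\gamma/2$ outside a set of measure
$\delta$, and at most $\beta(1)$ everywhere. The estimate follows.
\end{proof}

Let $\gamma_n\in(0,1)$ and $w_n>0$, $n\ge1$, be parameters to be chosen later. Let
$u_n,t_n,A^{(n)}$ be given by Lemma~\ref{lem:block} for $\gamma=\gamma_n$. With
$e_1:=(1,0,\dots,0)$, put
\[
 h_n(\xi):=n^{-1}t_n(\xi)e_1,\qquad A_n:=\{x\in\R^d:nx_1\in A^{(n)}\}.
\]
For $f\in L^0(\R^d)$ define $T_nf\colon\R^d\to E$ and $N_n(f)\in[0,\infty]$ by
\[
 T_nf(a)(\xi):=u_n(\xi)\,f\bigl(a+h_n(\xi)\bigr),\qquad
 N_n(f):=\Bigl(\int_{\R^d}\varrho\bigl(w_nT_nf(a)\bigr)^q\dd a\Bigr)^{1/q}.
\]
Since $h_n$ has finitely many values, $T_nf$ is defined for a.e.\ $a$. It is a
measurable map into a finite-dimensional sublattice of $E$ that does not depend on
$f$. Finally, set
\begin{equation}\label{eq:X}
 \varrho_X(f):=\Bigl(\sum_{n\ge1}N_n(f)^q\Bigr)^{1/q},\qquad
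 X:=\{f\in L^0(\R^d):\varrho_X(f)<\infty\}.
\end{equation}

\begin{proposition}\label{prop:X}
For any choice of the parameters, $(X,\varrho_X)$ belongs to $\cL$, has the Fatou
property, and is lattice isometric to a closed sublattice of $L^q(E,\varrho)$. If
$E$ is an $r$-Banach lattice and $\varrho=\|\cdot\|^r$, then $X$ is an $r$-Banach
lattice.
\end{proposition}

\begin{proof}
Each $N_n$ is monotone, subadditive and translation invariant, and hence so is
$\varrho_X$. If $f_j\to f$ a.e., then $T_nf_j(a)\to T_nf(a)$ in $E$ for a.e.\ $a$.
Monotone convergence therefore gives the Fatou property, and Fatou's lemma gives
$\varrho_X(f)\le\liminf_j\varrho_X(f_j)$. By dominated convergence,
$\varrho_X(f_j)\to0$ whenever $f_j\to0$ a.e.\ and $|f_j|\le g\in X$. This yields
absolute continuity and the continuity of scalar multiplication.

Choose a value $h$ of $h_1$ for which $u':=u_1\one_{\{h_1=h\}}\ne0$. Then
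\[
 \varrho_X(f)^q\ge\varrho(w_1\lambda u')^q\,\bigl|\{|f|>\lambda\}\bigr|,
 \qquad\lambda>0 .
\]
Thus $\varrho_X(f)=0$ only if $f=0$. Moreover, a Cauchy sequence in $X$ is Cauchy
in measure, so it has a subsequence that converges a.e. By the lower
semicontinuity above, the sequence converges in $X$.

The embedding sends $f$ to the function $(n,a)\mapsto w_nT_nf(a)$ on
$\mathbb N\times\R^d$. If $\varrho$ is $r$-homogeneous, then so is $\varrho_X$.
\end{proof}

Put $Q_0:=[-2,4]^d$, $Q:=[-3,4]^d$ and $V:=|Q|^{1/q}$. By Lemma~\ref{lem:block}
and periodicity, every cube $Q'$ with integer vertices and sides parallel to the
axes satisfies
\begin{equation}\label{eq:cube}
 |A_n\cap Q'|\le\gamma_n|Q'|,\qquad
 \int_{Q'}\varrho\bigl(T_n\one_{A_n^c}(a)\bigr)^q\dd a\le\gamma_n^q|Q'| .
\end{equation}
If $g$ is bounded and supported in $Q_0$, then $T_ng$ is supported in $Q$. Hence
\begin{equation}\label{eq:two}
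 N_n(g)\le V\beta(w_n\|g\|_\infty),\qquad
 N_n\bigl(w_n^{-1}\one_{Q_0\setminus A_n}\bigr)\le V\gamma_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:F}(2)]
(a) We choose the parameters recursively, starting with $w_1:=1$. Suppose that
$w_1,\dots,w_n$ and $T_1,\dots,T_{n-1}$ have been fixed. For $l<n$, the function
$T_l\one_S$ is dominated by $u_l$ and vanishes outside a fixed finite number of
translates of $S$. We can therefore choose $\gamma_n\le2^{-n}$ so that
\begin{equation}\label{eq:past}
 N_l(w_n^{-1}\one_S)\le2^{-l-n}
 \qquad\text{whenever } l<n\text{ and }|S|\le\gamma_n|Q| .
\end{equation}
Now fix $T_n$ and $A_n$, and choose $w_{n+1}>0$ so that
\begin{equation}\label{eq:future}
 V\beta(w_{n+1}/w_l)\le2^{-l-(n+1)},\qquad 1\le l\le n .
\end{equation}
Let $X$ be the space \eqref{eq:X}. By \eqref{eq:two} and \eqref{eq:future} with
$l=1$, we have $\one_{Q_0}\in X$. By translation invariance, $X$ contains all
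bounded compactly supported functions.

Let $\psi(x):=\max\{0,1-\operatorname{dist}(x,[0,2]^d)\}$. This function is
$1$-Lipschitz and is supported in $[-1,3]^d$. Define
\[
 f_n:=w_n^{-1}\psi\one_{A_n}\in X .
\]
For $l<n$, \eqref{eq:cube} and \eqref{eq:past} give $N_l(f_n)\le2^{-l-n}$. For
$l>n$, the same bound follows from \eqref{eq:two} and \eqref{eq:future}. Thus
\begin{equation}\label{eq:cross}
 \sum_{l\ne n}N_l(f_n)\le2^{-n}.
\end{equation}
Since $\varrho_X\le\sum_lN_l$, we obtain
\begin{equation}\label{eq:bounded}
 \varrho_X(\lambda f_n)\le V\beta(\lambda)+2^{-n},\qquad0<\lambda\le1 .
\end{equation}
Write $f_n=w_n^{-1}\psi-w_n^{-1}\psi\one_{A_n^c}$. For $|h|\le1$, the function
$\tau_h\psi-\psi$ is supported in $Q_0$ and bounded by $|h|$. So \eqref{eq:two}
gives $N_n(\tau_hf_n-f_n)\le V\beta(|h|)+2V\gamma_n$. Together with
\eqref{eq:cross}, this yields
\begin{equation}\label{eq:equi}
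 \varrho_X(\tau_hf_n-f_n)\le V\beta(|h|)+2(V+1)2^{-n},\qquad|h|\le1 .
\end{equation}
Finite subsets of $X$ are bounded, and they are equicontinuous by
Lemma~\ref{lem:basic}(5). Hence \eqref{eq:bounded} and \eqref{eq:equi} show that
the whole sequence $(f_n)$ is bounded and equicontinuous.

For $a\in[0,1]^d$ we have $\psi(a+h_n(\xi))=1$, and so
$w_nT_nf_n(a)=u_n-T_n\one_{A_n^c}(a)$. By \eqref{eq:cube} and Minkowski's
inequality,
\[
 \varrho_X(f_n)\ge N_n(f_n)\ge c-\gamma_n .
\]
On the other hand, $f_n\to0$ in measure, because $|A_n\cap Q|\le\gamma_n|Q|$. By
Lemma~\ref{lem:basic}(1), no subsequence converges in $X$.

(b) Let $X'$ be the space \eqref{eq:X} for $w_n:=1$ and $\gamma_n:=2^{-n-1}$. The
set $S:=[0,1]^d\setminus\bigcup_nA_n$ has measure at least $1/2$, and
$N_n(\one_S)\le V\gamma_n$ by \eqref{eq:two}. Thus $0\ne\one_S\in X'$.

If $X'$ contained a nonzero continuous function, it would contain $\one_B$ for
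some open cube $B$. Let $B'$ be the concentric cube of half the size. Since
$|h_n|\le1/n$, for all large $n$ we have $T_n\one_B(a)=u_n$ for every $a\in B'$.
Then $N_n(\one_B)\ge c|B'|^{1/q}$, and the series in \eqref{eq:X} diverges. This
is a contradiction.
\end{proof}

\subsection{Compactness and approximation under $L$-convexity}

\begin{proof}[Proof of Theorem \ref{thm:F}(1)]
We may assume that $X\ne\{0\}$. A precompact set is bounded. Approximating it by
finite sets and using Lemma~\ref{lem:basic}(5) and absolute continuity, we see
that it is equicontinuous and vanishes at infinity.

Conversely, let $\Sigma$ have these three properties, and take $v$ from
Lemma~\ref{lem:basic}(2). For every cube $B$,
\begin{equation}\label{eq:measure}
 \lim_{M\to\infty}\sup_{f\in\Sigma}\bigl|\{x\in B:|f(x)|>Mv(x)\}\bigr|=0 .
\end{equation}
Indeed, if $f_n\in\Sigma$ and $M_n\to\infty$, then $f_n/M_n\to0$ in $X$, and hence
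$f_n/(M_nv)\to0$ in measure on $B$.

We claim that
\begin{equation}\label{eq:uac}
 \sup_{f\in\Sigma}\varrho(f\one_S)\to0\qquad\text{as }|S|\to0 .
\end{equation}
Since $\Sigma$ vanishes at infinity, it suffices to consider sets $S$ contained in
a fixed cube $B$. Let $c>0$. Take $\eps$ from the definition of bounded
$L$-convexity for the bounded set
$\cU:=\{|f|\one_D:f\in\Sigma,\ D\text{ measurable}\}$. Choose a cube $U$ centered
at $0$ such that $\varrho(\tau_hf-f)\le\eps/2$ for $h\in U$ and $f\in\Sigma$. By
\eqref{eq:measure}, choose $M$ such that
\[
 \bigl|\{y\in B+U:|f(y)|>Mv(y)\}\bigr|<\eps|U|,\qquad f\in\Sigma .
\]
Finally, choose $\sigma>0$ such that $\varrho(Mv\one_D)\le\eps/2$ whenever
$|D|\le\sigma$.

Let $f\in\Sigma$ and $S\subseteq B$ with $|S|\le\sigma$. Put
\[
 u:=|f|\one_S,\qquad g_h:=|\tau_hf-f|+M(\tau_hv)\one_S\quad(h\in U).
\]
Translation invariance gives $\varrho(g_h)\le\eps$. For $x\in S$, we have
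$g_h(x)\ge u(x)$ whenever $|f(x+h)|\le Mv(x+h)$, and this holds for a proportion
greater than $1-\eps$ of the points $h\in U$. By Lemma~\ref{lem:sample} and the
choice of $\eps$, we get $\varrho(u)\le c$. This proves \eqref{eq:uac}.

By Lemma~\ref{lem:basic}(1), the uniformly bounded functions $\arctan f$,
$f\in\Sigma$, are equicontinuous in $L^1$ on every cube. By the classical
Kolmogorov--Riesz theorem and a diagonal argument, every sequence in $\Sigma$ has
a subsequence $(f_n)$ such that $\arctan f_n$ converges a.e. By
\eqref{eq:measure}, $\lim_nf_n$ is finite a.e. In view of \eqref{eq:uac},
Lemma~\ref{lem:basic}(4) shows that $(f_n)$ converges in $X$.
\end{proof}

Jackson's inequality is obtained, as usual, by approximating with medians.

\begin{proposition}\label{prop:jackson}
Every nonzero $L$-convex quasi-Banach lattice $X\in\cL$ satisfies the inequality
in Theorem~\ref{thm:main}\textup{(3)}.
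\end{proposition}

\begin{proof}
We may assume that $X$ is an $r$-Banach lattice with $\varrho=\|\cdot\|^r$, and
that it is $L$-convex with constant $\eps$. Choose $k$ with
$(1-2^{-d-1})^k<\eps$. Let $g$ be equal, on each cube $\delta(j+[0,1)^d)$, to a
median of $f$ on that cube. Put $u:=|f-g|$, $U:=[-\delta,\delta]^d$ and
$g_h:=|\tau_hf-f|$.

At least half of the points $y$ in the cube containing $x$ satisfy
$|f(y)-f(x)|\ge u(x)$. Therefore
\[
 \bigl|\{h\in U:g_h(x)\ge u(x)\}\bigr|\ge2^{-d-1}|U| .
\]
Let $D$ be a set with $u\one_D\in X$. Apply Lemma~\ref{lem:sample} on $U^k$ to
$u\one_D$ and the functions $(g_{h_1}+\dots+g_{h_k})\one_D$. By $L$-convexity,
\begin{equation}\label{eq:D}
 \varrho(u\one_D)\le k\eps^{-r}\sup_{h\in U}\varrho(g_h\one_D).
\end{equation}
Let $D_n:=\{u\le nv\}$, with $v$ as in Lemma~\ref{lem:basic}(2). The family
$\{g_h:h\in U\}$ is compact in $X$, so $\sup_h\varrho(g_h\one_{D_n^c})\to0$. By
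\eqref{eq:D} for $D=D_l\setminus D_n$, the sequence $(u\one_{D_n})$ is Cauchy.
Hence $u\in X$ and $g\in X$, and \eqref{eq:D} for $D=\R^d$ is the required
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $E$ is $L$-convex with constant $\eps$. We first check that $L^p(E)$
is $L$-convex. Let $G_1,\dots,G_s$ be an $(\eps/2)$-cover of $F$ in $L^p(E)$. For
a.e.\ $a$, at least $s/2$ indices $i$ satisfy
$\|G_i(a)\|^p\le\frac2s\sum_j\|G_j(a)\|^p$, and the corresponding elements
$G_i(a)$ form an $\eps$-cover of $F(a)$. Thus
\[
 \eps^p\|F(a)\|^p\le\frac2s\sum_{j=1}^s\|G_j(a)\|^p .
\]
Integration gives $\eps\|F\|\le2^{1/p}\max_j\|G_j\|$. So $L^p(E)$ is $L$-convex,
and hence so is every $X\in\cL_p(E)$. Proposition~\ref{prop:jackson} now gives (3).

Assertion (2) follows from Theorem~\ref{thm:F}(1) once we know that an
equicontinuous set $\Sigma$ that vanishes at infinity is bounded. This is
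Sudakov's observation; see \cite{HHM}. Renorm $X$ so that $\varrho=\|\cdot\|^r$ is
an $F$-norm. Choose $h\ne0$ and $R$ such that $\varrho(\tau_hf-f)\le1$ and
$\varrho(f\one_{\{|x|\ge R\}})\le1$ on $\Sigma$, and an integer $n\ge2R/|h|$. Then
\[
 |f|\one_{\{|x|<R\}}\le|\tau_{nh}f-f|+\tau_{nh}\bigl(|f|\one_{\{|x|\ge R\}}\bigr),
\]
so $\varrho(f)\le n+2$ for all $f\in\Sigma$.

Suppose that (3) holds. By Lemma~\ref{lem:basic}(5), each $X\in\cL_p(E)$ contains
a nonzero step function. It therefore contains the indicator of a cube and every
continuous function supported in that cube. This gives (4).

Finally, suppose that $E$ is not $L$-convex. Renorm it as an $r$-Banach lattice
with $r\le p$. Then $(E,\|\cdot\|^r)$ is not boundedly $L$-convex. Apply
Theorem~\ref{thm:F}(2) with $q=p/r$. By Proposition~\ref{prop:X}, the resulting
spaces $X$ and $X'$ belong to $\cL_p(E)$ and have the Fatou property. The space
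$X$ violates (2). The space $X'$ violates (4), and hence also (3).
\end{proof}

\begin{remark}
Lattices that are not $L$-convex arise from pathological submeasures; see
\cite[Example~2.4]{Kalton}. Here is a concrete variant. Fix $0<r<1$. For $s\ge2$,
let $\Omega_s$ consist of the $s$-element subsets of $\{1,\dots,s^2\}$, let
$B_i:=\{\omega\in\Omega_s:i\notin\omega\}$, and put
\[
 \|x\|^r:=\inf\Bigl\{\sum_ic_i^r:c_i\ge0,\ |x|\le\sum_ic_i\one_{B_i}\Bigr\},
 \qquad x\in\R^{\Omega_s}.
\]
The functions $\one_{B_i}$ have quasi-norm at most $1$ and form a $(1/s)$-cover of
$\one$. If $\one\le\sum_ic_i\one_{B_i}$, we may assume that $(c_i)$ is
nonincreasing. Evaluation at $\{1,\dots,s\}$ gives $\sum_{i>s}c_i\ge1$, whence
$\sum_ic_i^r\ge\max\{sc_s^r,c_s^{r-1}\}\ge s^{1-r}$. So the $\ell^r$-sum of these
spaces is not $L$-convex. Consequently, for every $r<1$ both of Brudnyi's
conjectures fail in an $r$-Banach lattice with the Fatou property.
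\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns the family $\cL_p(E)$ as a whole. It does not
assert that a single space satisfying the compactness criterion is $L$-convex. We
do not know whether $p=\infty$ can be allowed, since our proof uses $p<\infty$ to
absorb the exceptional set in Lemma~\ref{lem:sparse}.
\end{remark}

\section{Proof of Theorem \ref{thm:maharam}}

A \emph{submeasure} is a finite, monotone, subadditive set function that vanishes
on $\varnothing$. It is \emph{exhaustive} if it tends to zero along every disjoint
sequence. A submeasure on a $\sigma$-algebra is a \emph{Maharam submeasure} if it
tends to zero along every sequence decreasing to $\varnothing$. It is then
continuous along all monotone sequences.

Talagrand \cite[Theorem~1.2]{Talagrand} constructed a nonzero exhaustive
submeasure $\nu$ on the clopen subsets of the Cantor set $\Omega$ such that no
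nonzero finitely additive measure is absolutely continuous with respect to $\nu$.
Like every exhaustive submeasure on this algebra, $\nu$ extends to a Maharam
submeasure on the Borel sets; see \cite[\S\S393, 496]{Fremlin}. We normalize it by
$\nu(\Omega)=1$. The next lemma is a standard consequence, going back to
\cite{Christensen}.

\begin{lemma}\label{lem:path}
For all $\eps,\eta\in(0,1)$ there are clopen sets $B_1,\dots,B_s$ with
$\nu(B_i)\le\eps$ such that each point of $\Omega$ lies outside at most $\eta s$
of them.
\end{lemma}

\begin{proof}
Suppose not. In the space of locally constant functions with the supremum norm,
the convex hull of $\{\one_B:\nu(B)\le\eps\}$ is then disjoint from the open convex
set $\{f:\min f>1-\eta\}$. Separating these sets gives a finitely additive
probability $\mu$ on the clopen sets such that $\mu(B)\le1-\eta$ whenever
$\nu(B)\le\eps$. The set function
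\[
 \mu_0(S):=\lim_{\theta\downarrow0}\sup\{\mu(B):B\subseteq S,\ \nu(B)\le\theta\}
\]
is additive, $\mu_0\le\mu$, and $\mu_0(\Omega)\le1-\eta$. If $\nu(S)\le\theta$,
then $\mu(S)+\mu_0(S^c)\le\sup\{\mu(B):\nu(B)\le2\theta\}$, and the right-hand
side tends to $\mu_0(\Omega)$ as $\theta\to0$. Hence the nonzero measure
$\mu-\mu_0$ is absolutely continuous with respect to $\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maharam}]
For $n\ge1$, let $k_n,m_n$ correspond to $\delta=2^{-n}$. Apply
Lemma~\ref{lem:path} with $\eps=2^{-n}/k_n$ and $\eta=1/m_n$, and then
Proposition~\ref{prop:periodic}. We obtain $P_n$, $A_n\subseteq\R$ and $t_n$ such
that
\begin{equation}\label{eq:nu}
 |A_n\cap[0,1)|\le2^{-n},\qquad
 \int_0^1\nu\{\xi:a+t_n(\xi)\notin A_n\}\dd a\le2^{1-n}.
\end{equation}
Put $M_1:=1$, $M_{n+1}:=2P_nM_n$ and $h:=\sum_nt_n/M_n$. For a Borel set
$S\subseteq\T$, define
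\[
 \Phi(S):=\int_\T\nu\{\xi:a+h(\xi)\in S\}\dd a .
\]
The integrand is lower semicontinuous when $S$ is open. Its measurability is
preserved under monotone limits of $S$, so it holds for finite unions of arcs and
then for all Borel sets. Clearly $\Phi$ is a translation-invariant submeasure with
$\Phi(\T)=1$. It is a Maharam submeasure by dominated convergence.

Since $P_lM_l$ divides $M_n$ for $l<n$, we have $M_nh\equiv t_n+r_n\pmod1$, where
\[
 0\le r_n:=\sum_{l>n}\frac{M_n}{M_l}\,t_l\le\frac1{P_n}.
\]
Let $Z_n:=\{x\in\T:M_nx\in A_n+[0,1/P_n]\}$. As $A_n$ is a union of intervals of
length $1/P_n$, we have $|Z_n|\le2^{1-n}$. If $M_na+t_n(\xi)\in A_n$, then
$a+h(\xi)\in Z_n$. Multiplication by $M_n$ preserves Lebesgue measure on $\T$, so
\eqref{eq:nu} gives $\Phi(\T\setminus Z_n)\le2^{1-n}$.

By the Borel--Cantelli lemma, $Z:=\limsup_nZ_n$ has Lebesgue measure zero. Its
complement is the increasing union of the $\Phi$-null sets
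$\bigcap_{n\ge l}(\T\setminus Z_n)$, $l\ge1$. Therefore $\Phi(\T\setminus Z)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brudnyi} Yu. Brudnyi, \textit{Compactness criteria for spaces of
measurable functions}, St. Petersburg Math. J. \textbf{26}(1) (2015), 49--68.

\bibitem{CGO} A. Caetano, A. Gogatishvili, B. Opic, \textit{Compactness in
quasi-Banach function spaces and applications to compact embeddings of Besov-type
spaces}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{146}(5) (2016), 905--927.

\bibitem{Christensen} J.~P.~R. Christensen, \textit{Some results with relation to
the control measure problem}, in: Vector Space Measures and Applications II,
Lecture Notes in Math., vol.~645, Springer, Berlin, 1978, 27--34.

\bibitem{FZ} I. Farah, J. Zapletal, \textit{Between Maharam's and von Neumann's
problems}, Math. Res. Lett. \textbf{11} (2004), 673--684.

\bibitem{Fremlin} D.~H. Fremlin, \textit{Measure Theory}, vols.~3 and~4, second
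edition, Torres Fremlin, Colchester.

\bibitem{GZ} W. Guo, G. Zhao, \textit{On relatively compact sets in quasi-Banach
function spaces}, Proc. Amer. Math. Soc. \textbf{148}(8) (2020), 3359--3373.

\bibitem{HHM} H. Hanche-Olsen, H. Holden, E. Malinnikova, \textit{An improvement
of the Kolmogorov--Riesz compactness theorem}, Expo. Math. \textbf{37} (2019),
84--91.

\bibitem{HRY} F. Hennecart, G. Robert, A. Yudin, \textit{On the number of sums and
differences}, Ast\'erisque \textbf{258} (1999), 173--178.

\bibitem{HX} J. Huang, R. Xu, \textit{A counterexample to two compactness
conjectures of Brudnyi}, arXiv:2610.11066 (2026).

\bibitem{KL} S. Kakaroumpas, S. Lappas, \textit{Compact sets in quasi-Banach
function spaces and multilinear extrapolation of compactness on
$L^{p(\cdot)}(w)$}, arXiv:2605.27165 (2026).

\bibitem{Kalton} N.~J. Kalton, \textit{Convexity conditions for non-locally convex
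lattices}, Glasgow Math. J. \textbf{25} (1984), 141--152.

\bibitem{Rogers} C.~A. Rogers, \textit{A note on coverings}, Mathematika
\textbf{4} (1957), 1--6.

\bibitem{Talagrand} M. Talagrand, \textit{Maharam's problem}, Ann. of Math. (2)
\textbf{168} (2008), 981--1009.

\end{thebibliography}
\end{document}
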